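\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SM}{{\mathtt s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

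\title{Uniqueness of KMS-States for Perturbed Kitaev Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kitaev model of an arbitrary finite group on the square lattice, perturbed by any sufficiently weak interaction with exponential decay. We first conjugate the Hamiltonian into a form in which the perturbation acts, up to a small remainder, only near excitations, and we show that excitations are rare in every KMS state at low temperature. Using the screening of topological charge by thermal anyons, we then prove that the KMS state is unique for every $\beta\in[0,\infty)$. The admissible strength of the perturbation does not depend on $\beta$. The KMS state clusters exponentially and converges to a ground state as $\beta\to\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{quantum double models} of Kitaev \cite{Kit} assign to each finite group $G$ a planar spin system whose Hamiltonian is a sum of commuting projections and whose excitations are anyons. Commutativity makes these models solvable, but a generic perturbation destroys it. It is therefore important to know which of their properties belong to a whole neighborhood of the solvable point.

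\medskip

At zero temperature there is a good answer. Bravyi, Hastings and Michalakis \cite{BHM} proved that local topological order protects the spectral gap against weak perturbations with exponential decay, and their hypotheses hold for every $G$ \cite{Cui}. The infinite system has many ground states, since a single anyon cannot be removed by a local operation. For abelian $G$ and no perturbation, they are classified in \cite{CNN}.

At positive temperature, the results that we know for these models concern the solvable point. Following the analysis of the toric code in \cite{AFH}, Polo Ojito and Prodan \cite{PP} proved that for abelian $G$ there is exactly one KMS state at each $\beta\in[0,\infty)$, and that it tends to the frustration-free ground state as $\beta\to\infty$. The color code is treated in \cite{CJT}. The Davies generator is gapped at all temperatures for every $G$ \cite{LPP}, and for abelian $G$ a Dobrushin--Shlosman condition and a modified logarithmic Sobolev inequality hold \cite{St}. All these works use commutativity, and a direct expansion around the solvable Gibbs state requires the strength $\varepsilon$ of the perturbation to shrink as $\beta$ grows. Expansions that are uniform at low temperature exist around classical Hamiltonians \cite{BKU,DFF} and, by recent work of Yin, Li, Khemani and Rakovszky \cite{YLKR}, around stabilizer Hamiltonians whose excitations can be removed locally. That hypothesis covers the four-dimensional toric code, but it excludes anyons.

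In this work we prove that uniqueness is stable, uniformly in the temperature. \emph{For every finite group $G$ and every decay rate $\kappa>0$ there is $\varepsilon_*>0$ such that the Kitaev model, with any perturbation of rate $\kappa$ and strength at most $\varepsilon_*$, has exactly one KMS state at every $\beta\in[0,\infty)$} (Theorem~\ref{thm:main}). The perturbation need not be commuting, translation invariant or symmetric in any way. The KMS state clusters exponentially, and it converges to a ground state as $\beta\to\infty$ (Proposition~\ref{prop:limit}). The uniqueness and convergence statements of \cite{PP} are the case of abelian $G$ and zero perturbation. To our knowledge, the theorem is new already for the toric code in a weak magnetic field of general direction.

The perturbed dynamics need not fix the $C^*$-diagonal used in \cite{PP}, so we argue differently. We first remove the vacuum fluctuations by a finite-depth circuit, adapting the local block-diagonalization of \cite{BHM}. The energy--entropy inequality then bounds the density of excitations in an arbitrary KMS state. As a result, the perturbation can be switched off along a sparse grid at little cost in free energy. A large cell of this grid contains enough thermal anyons to act as a hole in the lattice. The idea that temperature punches holes is due to Hastings \cite{Has}, for commuting Hamiltonians. Finally, we compare two KMS states by a two-copy expansion, in the spirit of \cite{KGKRE} and of disagreement percolation \cite{BM}.

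\medskip

We do not optimize $\varepsilon_*$. The proof also uses that vertex and face excitations have the same energy before the perturbation is added, as in \cite{Kit,PP}. We leave open the case of two widely different coupling constants.

\section{Local Algebras of Kitaev Models}

This section fixes the models and the class of perturbations. It then describes the operations that rearrange the excitations inside a square without affecting those outside.

\subsection{Kitaev models and their perturbations}
The vertices and faces of $\Z^2$ are called \emph{sites}. We identify sites and edges with their centers and use the supremum distance on $\R^2$. For $x\in\Z^2$ and an integer $r\geq1$, let $B(x,r)$ be the closed square of center $x$ and side $2r$. For $\Lambda\subset\R^2$, we write $\Lambda^{+r}$ for its closed $r$-neighborhood and $|\Lambda|$ for the number of sites in it.

Let $G$ be a finite group of order $q\geq2$. Every edge carries $\ell^2(G)$. We denote by $\A$ the quasilocal algebra and by $\A_\Lambda$ the algebra of the edges in $\Lambda$. Basis vectors are labelings $g_e\in G$ of the oriented edges, where reversing an edge inverts its label. The \emph{holonomy} of a path is the ordered product of its labels. The gauge transformation $A_v^t$ multiplies on the left by $t\in G$ the labels of the four edges pointing away from the vertex $v$. Put $P_v=q^{-1}\sum_tA_v^t$, and let $P_f$ project onto trivial holonomy around the face $f$. These projections commute. We set
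\[
n_w=\one-P_w,\qquad N_\Lambda=\sum_{w\in\Lambda}n_w,\qquad P_\Lambda=\prod_{w\in\Lambda}P_w ,
\]
where $w$ runs over sites. The \emph{Kitaev Hamiltonian} is the formal sum $N=\sum_wn_w$.

\begin{definition}
A \emph{perturbation} of strength $\varepsilon$ and rate $\kappa>0$ is a formal sum $\Phi=\sum_{x\in\Z^2}\sum_{m\geq1}\Phi_{x,m}$ of self-adjoint terms with
\[
\Phi_{x,m}\in\A_{B(x,m)},\qquad\|\Phi_{x,m}\|\leq\varepsilon e^{-\kappa m}.
\]
\end{definition}

This is the class considered in \cite{BHM}. It contains all weak interactions of a given finite range. By the Lieb--Robinson bounds \cite{NSY}, an exponentially decaying formal sum $H$ generates a strongly continuous dynamics on $\A$, which depends only on the derivation $\ii[H,\cdot\,]$ on local observables. We identify formal sums that define the same derivation.

\subsection{The algebra of local moves}
Let $B$ be a closed square with corners in $\Z^2$, let $v_0$ be one of its corners, and let $\dot B$ be the set of sites of $B$ other than $v_0$. For $I\subset\dot B$, put $\Pi_I=P_{\dot B\setminus I}\prod_{w\in I}n_w$. The next statement is a form of Kitaev's description of the excitations by representations of the quantum double \cite{Kit}.

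\begin{proposition}\label{prop:moves}
There is a unital $*$-subalgebra $\Nn_B\subset\A_{B^{+1}}$ that contains $n_w$ for $w\in\dot B$, commutes with all other $n_w$, and has the following properties.
\begin{enumerate}[{\rm i)}]
\item $\Pi_I$ is a non-zero sum of at most $q^{|I|}$ minimal projections of $\Nn_B$.
\item For each minimal projection $Q\in\Nn_B$ there is $K\in\Nn_B$ with $K^*K=Q$ and $K^*N_{\dot B}K\leq2Q$.
\item If $w,y\in\dot B$ are both vertices or both faces, there is a unitary $U\in\Nn_B$ that commutes with $N_{\dot B}$ and satisfies $Un_wU^*=n_y$.
\item $\Nn_B$ contains the algebra of the edges in the interior of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a spanning tree of the graph $B$ that contains all boundary edges but one, and let $h_v$ be the holonomy from $v_0$ to $v$ along the tree. The graph is a deformation retract of a punctured disk. Its fundamental group at $v_0$ therefore has a free basis consisting of one conjugate of each face boundary, whose ordered product is the loop $\partial B$. Let $x_f$ be the holonomies of this basis and $x_B$ their ordered product. Then $((h_v)_{v\neq v_0},(x_f)_f)$ are coordinates on the labelings of $B$. For an edge $e$ that leaves $B$ from the vertex $v$, use the coordinate $k_e=h_vg_e$. We have thus split off a tensor factor $\ell^2(G)^{\otimes\dot B}$, carrying the $h_v$ and $x_f$.

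For $v\in\dot B$, the operator $A_v^t$ only translates $h_v$ from the right, so $P_v$ projects onto the constant functions of $h_v$. For $f\in\dot B$, $P_f$ projects onto $x_f=1$. The operator $A_{v_0}^t$ is the product of a translation of the $k_e$ and the unitary
\[
U_t\colon\ (h_v,x_f)\mapsto(th_v,\,tx_ft^{-1}).
\]
Let $\Dd$ be the algebra on $\ell^2(G)^{\otimes\dot B}$ generated by the $U_t$ and the functions of $x_B$. It is a representation of $C(G)\rtimes G$. Define $\Nn_B=\Dd'\otimes\one$. It contains $n_w$ for $w\in\dot B$, and it commutes with the gauge transformations at $v_0$ and outside $B$. For a boundary edge from $v$ to $v'$ we have $h_vg_{vv'}h_{v'}^{-1}\in\{1,x_B^{\pm1}\}$. Hence the projection of a face outside $B$ depends only on $x_B$, the $k_e$ and the remaining exterior labels, and it commutes with $\Nn_B$ too.

i) The rank of $\Pi_I$ on $\ell^2(G)^{\otimes\dot B}$ is $(q-1)^{|I|}$.

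ii) Fix a vertex $v$ and a face $f$ in $\dot B$. The range of $P_{\dot B\setminus\{v,f\}}$ is a $\Dd$-module $\ell^2(G\times G)$ on which $N_{\dot B}\leq2$. In the coordinates $(h_v,h_v^{-1}x_fh_v)$ it is the regular representation of $C(G)\rtimes G$, so it contains every irreducible module. Let $K$ be an isometric intertwiner from the range of $Q$ into it.

iii) For vertices, exchange $h_w$ and $h_y$. For faces, compose moves $(x,x')\mapsto(xx'x^{-1},x)$ on consecutive coordinates. Such a move commutes with $\Dd$ and exchanges the two corresponding projections.

iv) An operator on interior edges commutes with all operators on boundary edges. It therefore commutes with the substitution $g_e\mapsto k_e$, with the functions of $x_B$ and, since $v_0$ is a corner, with the $U_t$.
\end{proof}

We recover the known local topological order of the model \cite{Cui}.

\begin{corollary}\label{cor:ltqo}
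There is a state $\SM_0$ with $\SM_0(n_w)=0$ for all $w$, such that
\[
P_{B(x,r+1)}XP_{B(x,r+1)}=\SM_0(X)P_{B(x,r+1)},\qquad X\in\A_{B(x,r)}.
\]
\end{corollary}

\begin{proof}
Take $B=B(x,r+1)$. By i) and iv), $\Pi_\emptyset X\Pi_\emptyset$ is a multiple of $\Pi_\emptyset$, and we multiply by $P_{v_0}$. The projections $P_B$ decrease with $B$, and they are non-zero by i) applied to a larger square. The multiple is thus independent of $B$ and defines a state.
\end{proof}

This is the frustration-free ground state of $N$.

\section{The Normal Form of Perturbed Kitaev Models}

Our aim here is to conjugate $N+\Phi$ into a Hamiltonian of the following kind.

\begin{definition}\label{def:nf}
A Hamiltonian $N+W+R$ is in \emph{normal form} with parameters $(r,\vartheta,\eta)$ if $W$ and $R$ are sums of self-adjoint terms $T$, each attached to a square $D_T$ with $T\in\A_{D_T}$, and the following hold.
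\begin{enumerate}[{\rm i)}]
\item For the terms of $W$, the side of $D_T$ is at most $2r+2$, $TP_{D_T}=0$, and
\[
\sum_{T\colon w\in D_T^{+1}}|D_T|\,\|T\|\leq\vartheta\qquad\text{for every site }w.
\]
\item $R=\sum_{x\in\Z^2}\sum_{m\geq r}R_{x,m}$, where $R_{x,m}$ is attached to $B(x,2m)$ and $\|R_{x,m}\|\leq\eta e^{-\kappa(m-r)}$.
\end{enumerate}
\end{definition}

Since $\one-P_D\leq N_D$, the terms of $W$ satisfy
\begin{equation}\label{eq:rel}
\pm T\leq\|T\|N_{D_T},\qquad T^2\leq\|T\|^2N_{D_T},\qquad\sum_{T\colon D_T\subset\Lambda}\|T\|N_{D_T}\leq\vartheta N_\Lambda .
\end{equation}

Let $\Omega$ be the GNS vector of $\SM_0$, and let $\Hh(x,r)$ be the space of vectors in $\A_{B(x,r)}\Omega$ orthogonal to $\Omega$. A finite-range sum whose terms annihilate $\Omega$, such as $N$, acts on these vectors through finitely many of its terms.

\begin{lemma}\label{lem:gns}
Let $u\in\Hh(x,r)$.
\begin{enumerate}[{\rm i)}]
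\item $\|XP_{B(x,r+1)}\|=\|X\Omega\|$ for all $X\in\A_{B(x,r)}$.
\item $\A_{B(x,r+2)}$ contains a self-adjoint and a skew-adjoint operator, each of norm at most $2\|u\|$, that map $\Omega$ to $u$.
\item $u$ has a preimage $N^{-1}u\in\Hh(x,r+2)$ under $N$, and $\|N^{-1}u\|\leq\|u\|$.
\item Let $W'=\sum_{y\in\Z^2}W_y'$, with $W'_y\in\A_{B(y,r')}$ self-adjoint, $W'_y\Omega=0$ and $\|W'_y\|\leq\delta$. Then $W'u\in\Hh(x,r+2r')$ and $\|W'u\|\leq(2r'+5)^2\delta\|Nu\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), apply Corollary~\ref{cor:ltqo} to $X^*X$. Now write $u=X\Omega$ and $P=P_{B(x,r+1)}$. Since $\SM_0(X)=0$, we have $PX\Omega=PX^*\Omega=0$. For ii), take $XP\pm PX^*$. For iii), apply to $u$ the inverse of $N_{B(x,r+1)}$ on the range of $\one-P$.

In iv), the terms supported away from $B(x,r)$ annihilate $u$, which gives the first claim. Put $Q_y=\one-P_{B(y,r'+1)}$ and let $y$ run over one residue class modulo $2r'+5$. Then all $W'_y$ and $Q_y$ commute, and $|W'_y|\leq\delta Q_y$ by i). Also $0\leq\sum Q_y\leq N$, and these two operators commute. Hence $\|\sum W'_yu\|\leq\delta\|\sum Q_yu\|\leq\delta\|Nu\|$. Sum over the classes.
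\end{proof}

An automorphism $\gamma$ has \emph{range} $r$ if $\gamma^{\pm1}(\A_\Lambda)\subset\A_{\Lambda^{+r}}$ for all $\Lambda$. It conjugates the dynamics of $H$ into that of $\gamma(H)$, defined term by term. The following is a Newton version of the iteration in \cite{BHM}. In it, $C$ denotes absolute constants.

\begin{theorem}\label{thm:nf}
Given $\kappa,\vartheta>0$, there are an integer $\lambda\geq2$ and $\varepsilon_1>0$ with the following property. Put
\[
r_k=\lambda^{(k+2)^2},\qquad\eta_k=2^{-\lambda(3/2)^k},\qquad k\geq0 .
\]
If $\Phi$ has rate $\kappa$ and strength at most $\varepsilon_1$, there are automorphisms $\gamma_k$ of range $r_k$ such that $\gamma_k(N+\Phi)$ is in normal form with parameters $(r_k,\vartheta,\eta_k)$. Moreover,
\begin{equation}\label{eq:cauchy}
\|\gamma_{k+1}(X)-\gamma_k(X)\|\leq C(a+r_{k+1})^2\eta_k\|X\|,\qquad X\in\A_{B(x,a)} .
\end{equation}
For $\Phi=0$, all $\gamma_k$ are the identity.
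\end{theorem}

\begin{proof}
The sum $\sum_kr_{k+1}^6\eta_k^{1/2}$ tends to $0$ as $\lambda\to\infty$. We take $\lambda$ so large that this sum is as small as required below, and that $\sum_{m\geq r_k}e^{-\kappa m}\leq\eta_{k+1}/2$ for all $k$. Let $\Phi^{(k)}$ be the part of $\Phi$ with $m\leq r_k$. We construct $\gamma_k$ inductively so that
\begin{equation}\label{eq:ind}
\gamma_k(N+\Phi^{(k)})=N+W+\sum_xR_x,\qquad W=\sum_{j=1}^k\sum_xW^{(j)}_x,
\end{equation}
with self-adjoint terms satisfying
\begin{gather*}
W^{(j)}_x\in\A_{B(x,r_j)},\qquad W_x^{(j)}\Omega=0,\qquad\|W_x^{(j)}\|\leq r_j^2\eta_{j-1},\\
R_x\in\A_{B(x,2r_k)},\qquad\|R_x\|\leq\eta_k .
\end{gather*}
This gives the normal form. Indeed, attach $W_x^{(j)}$ to $B(x,r_j+1)$ and use Lemma~\ref{lem:gns}\,i). Then put $R_{x,r_k}=R_x$ and $R_{x,m}=\gamma_k(\Phi_{x,m})$ for $m>r_k$.

For $k=0$, take $\gamma_0={\rm id}$ and $\varepsilon_1\leq1$ small. Assume \eqref{eq:ind} for some $k$. After subtracting scalars, $v_x=R_x\Omega$ is orthogonal to $\Omega$ and $\|R_x\|\leq2\eta_k$. Lemma~\ref{lem:gns}\,iv) gives $\|WN^{-1}u\|\leq\|u\|/2$. Let $n=\lceil\lambda(3/2)^k\rceil$ and $d=10nr_k$. Note that $d/r_{k+1}\to0$ as $\lambda\to\infty$, uniformly in $k$. Define
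\[
u_x=N^{-1}\sum_{i=0}^{n-1}(-WN^{-1})^iv_x,\qquad v_x'=(-WN^{-1})^nv_x .
\]
Then $(N+W)u_x=v_x-v_x'$, $\|u_x\|\leq4\eta_k$ and $\|v_x'\|\leq2\eta_k^2$. By Lemma~\ref{lem:gns}, there are $S_x=-S_x^*$ and $E_x=E_x^*$ in $\A_{B(x,d)}$ with
\[
S_x\Omega=u_x,\qquad E_x\Omega=v_x',\qquad\|S_x\|\leq8\eta_k,\qquad\|E_x\|\leq4\eta_k^2 .
\]
Set
\[
W_x^{(k+1)}=R_x+[S_x,N+W]-E_x .
\]
This operator is self-adjoint, lies in $\A_{B(x,2d)}$ and has norm at most $Cd^2\eta_k\leq r_{k+1}^2\eta_k$. It maps $\Omega$ to $v_x-(N+W)u_x-v_x'=0$.

Partition $\Z^2$ into blocks of $3d\times3d$ vertices and color them periodically with four colors. To each block associate the unitary gate $\exp(\sum S_x)$, the sum being over the block. Gates of one color have disjoint supports. Conjugation by the four layers of gates is an automorphism $\gamma'$ of range $20d$. Thus $\gamma_{k+1}=\gamma'\circ\gamma_k$ has range $r_{k+1}$ and satisfies \eqref{eq:cauchy}. Only a bounded number of gates affect an observable $Y\in\A_{B(x,d)}$, so Taylor's formula gives
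\begin{gather*}
\|\gamma'(Y)-Y\|\leq Cd^2\eta_k\|Y\|,\\
\Big\|\gamma'(Y)-Y-\sum_y[S_y,Y]\Big\|\leq Cd^4\eta_k^2\|Y\| .
\end{gather*}
Apply the first bound to $R_x$ and the second to the terms of $N+W$. We find that $\gamma_{k+1}(N+\Phi^{(k)})$ equals $N+W+\sum_xW_x^{(k+1)}$ plus, for each $x$, a self-adjoint term in $\A_{B(x,21d)}$ of norm at most $Cd^4\eta_k^2\leq\eta_{k+1}/2$. Adding to this term $\sum_{r_k<m\leq r_{k+1}}\gamma_{k+1}(\Phi_{x,m})$ gives the new $R_x$ and completes the induction.
\end{proof}

\section{The KMS States of Perturbed Kitaev Models}

We first recall the facts about KMS states that we need. We then bound the density of excitations, show how to isolate a finite region from the rest of the plane, and deduce uniqueness. Throughout,
\[
\theta=10^{-4},\qquad\rho=2^{21}+1 .
\]

\subsection{KMS states}
Let $H$ be an exponentially decaying Hamiltonian with dynamics $\alpha$, and let $0<\beta<\infty$. A state $\sigma$ is KMS if $\sigma(X\alpha_{\ii\beta}(Y))=\sigma(YX)$ for all entire elements $X,Y$. At $\beta=0$ the condition singles out the trace. Limit points of finite-volume Gibbs states are KMS states, so these always exist \cite{BR}. They are faithful, because $\A$ is simple. They satisfy the \emph{energy--entropy inequality} \cite[Theorem 5.3.15]{BR}: for local $K\neq0$,
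\begin{equation}\label{eq:eeb}
\beta\,\sigma(K^*[H,K])\;\geq\;\sigma(K^*K)\log\frac{\sigma(K^*K)}{\sigma(KK^*)} .
\end{equation}
If $\A={\rm M}_n\otimes\mathcal B$ and $\alpha$ is a product dynamics, then $\sigma$ is the product of the Gibbs state of ${\rm M}_n$ and a state of $\mathcal B$. This is because $\sigma(\,\cdot\otimes Y)$ satisfies the KMS condition on ${\rm M}_n$ for each $Y\geq0$.

We also use Araki's perturbation theory, see \cite{Ar1,Ar2} and \cite[Section 5.4]{BR}. The functions $\sigma(X\alpha_{\ii t_1}(Y_1)\cdots\alpha_{\ii t_n}(Y_n))$, defined by analytic continuation, are continuous on $0\leq t_1\leq\dots\leq t_n\leq\beta$ and bounded there by $\|X\|\prod\|Y_j\|$. For $h\in\A$, the functional
\[
\sigma^h(X)=\sum_{n\geq0}(-1)^n\int_{0\leq t_1\leq\dots\leq t_n\leq\beta}\sigma\big(X\alpha_{\ii t_1}(h)\cdots\alpha_{\ii t_n}(h)\big)\,{\rm d}t
\]
is therefore entire in $h$. In a finite system it equals $\Tr(Xe^{-\beta(H+h)})/\Tr e^{-\beta H}$. For $h=h^*$, it is a positive multiple of a KMS state of $H+h$, and $(\sigma^h)^{h'}=\sigma^{h+h'}$. The last identity extends to all $h'\in\A$ by analyticity. If $h$ is $\alpha$-invariant, then $\sigma^h(X)=\sigma(Xe^{-\beta h})$.

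\begin{lemma}\label{lem:araki}
Let $h\in\A$. There are KMS states $\sigma_t$ of $H+t\re h$ such that
\[
\|\sigma^h\|\;\leq\;\sigma^{\re h}(\one)\;=\;\exp\Big(-\beta\int_0^1\sigma_t(\re h)\,{\rm d}t\Big).
\]
\end{lemma}

\begin{proof}
Let $\sigma_t$ be the normalization of $\sigma^{t\re h}$. The equality follows by differentiating $\log\sigma^{t\re h}(\one)$ with the help of $(\sigma^h)^{h'}=\sigma^{h+h'}$. The same identity reduces the inequality to the case $\re h=0$. Then $U=e^{-\beta h/n}$ is unitary, so
\[
\big|\sigma\big(X\alpha_{\ii\beta/n}(U)\alpha_{2\ii\beta/n}(U)\cdots\alpha_{\ii\beta}(U)\big)\big|\leq\|X\| .
\]
Expanding the exponentials gives the series for $\sigma^h(X)$ with all times rounded up to multiples of $\beta/n$. Let $n\to\infty$ and use dominated convergence.
\end{proof}

\subsection{The density of excitations}
A single anyon cannot be destroyed locally, so energy alone does not make it unlikely. We use in addition the entropy gained by moving it.

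\begin{proposition}\label{prop:density}
Let $\beta$ be large enough, depending only on $q$. Let $H=N+W+R$, where $W$ satisfies Definition~\ref{def:nf}\,{\rm i)} with $\vartheta=\theta$ and $r\leq e^{\beta/100}$. Assume that $R$ decays exponentially, and that its terms meeting any given square of side $e^{\beta/2}$ have total norm at most $e^{-2\beta}$. Then every KMS state $\sigma$ of $H$ satisfies
\[
\sigma(n_w)\leq e^{-0.7\beta}\qquad\text{for all sites }w .
\]
\end{proposition}

\begin{proof}
Suppose that $u=\sup_w\sigma(n_w)>e^{-0.7\beta}$. Fix $w$ with $\sigma(n_w)\geq u/2$ and a vertex $x$ nearest to $w$. Let $Q$ be either $\one$ or $n_w$. In both cases $\sigma(Q)\geq u/2\geq e^{-\beta}$. Put
\[
\nu(\Lambda)=\sigma(QN_\Lambda)/\sigma(Q),\qquad L=\lceil e^{0.4\beta}\rceil .
\]
The squares $B_j=B(x,L+j(2r+3))$, $0\leq j\leq\lceil2\beta\rceil$, lie in $B(x,2L)$, and $1+|B(x,2L)|<2^{2\beta}$. Hence two consecutive ones, $B\subset B'$, satisfy $1+\nu(B')\leq2(1+\nu(B))$. Writing $\nu=\nu(\dot B)$, we get $\nu(B')\leq2\nu+3$.

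Consider a finite family $K_i\in\Nn_B$ with $\sum K_i^*K_i=Q$, and define $\nu'$ by $\sum\sigma(K_i^*N_{\dot B}K_i)=\nu'\sigma(Q)$. We claim that
\begin{equation}\label{eq:energy}
\sum_i\sigma(K_i^*[H,K_i])\;\leq\;\sigma(Q)\big((1+\theta)\nu'-(1-4\theta)\nu+9\theta\big).
\end{equation}
The contribution of $N$ is $\sigma(Q)(\nu'-\nu)$. That of $R$ has modulus at most $2e^{-2\beta}\leq\theta\sigma(Q)$. Let $W_B$ be the sum of the terms of $W$ whose squares meet $B^{+1}$. These squares lie in $B'$, and $W$ contributes $\sum\sigma(K_i^*W_BK_i)-\sigma(QW_B)$. By \eqref{eq:rel}, and since $K_i$ commutes with $N_{B'\setminus\dot B}$,
\[
\sum_i\sigma(K_i^*W_BK_i)\leq\theta\sigma(Q)\big(\nu'+\nu(B')\big).
\]
If a term $T$ commutes with $Q$, then $|\sigma(QT)|\leq\|T\|\sigma(QN_{D_T})$. Otherwise $Q=n_w$ and $w\in D_T^{+1}$, and
\[
|\sigma(QT)|\leq\sigma(n_w)^{1/2}\sigma(T^2)^{1/2}\leq u\,|D_T|\,\|T\| .
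\]
Thus $|\sigma(QW_B)|\leq\theta\sigma(Q)(\nu(B')+2)$. Adding these bounds proves \eqref{eq:energy}.

We first use \eqref{eq:energy} to fuse excitations. Write $Q$ as a sum of projections $\Pi_I$, and split these into minimal projections $Q_i$ of $\Nn_B$. Put $m_i=|I|$ if $Q_i\leq\Pi_I$, and $p_i=\sigma(Q_i)/\sigma(Q)$. Then $\sum p_im_i=\nu$. By Proposition~\ref{prop:moves}\,i),
\[
\sum_ie^{-0.9\beta m_i}\leq(1+qe^{-0.9\beta})^{|B|}\leq e .
\]
Jensen's inequality therefore gives $-\sum p_i\log p_i\leq0.9\beta\nu+1$. Choose $K_i$ as in Proposition~\ref{prop:moves}\,ii), so that $\nu'\leq2$. Sum \eqref{eq:eeb} over $i$, use $\sigma(K_iK_i^*)\leq1$ and divide by $\sigma(Q)$. This yields
\[
-\beta-0.9\beta\nu-1\;\leq\;\log\sigma(Q)+\sum_ip_i\log p_i\;\leq\;\beta\big(2+11\theta-(1-4\theta)\nu\big).
\]
Hence $\nu\leq40$, for both choices of $Q$.

The choice $Q=\one$ shows that some site $y$ in the interior of $B(x,L)$, of the same type as $w$, has $\sigma(n_y)\leq40/L^2$. Now take $Q=n_w$ and the single operator $K=Un_w$, with $U$ from Proposition~\ref{prop:moves}\,iii). Then $KK^*=n_y$ and $\nu'=\nu\leq40$. By \eqref{eq:eeb} and \eqref{eq:energy},
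\[
\log\frac{\sigma(n_w)}{\sigma(n_y)}\leq\beta(5\theta\nu+9\theta)\leq0.03\beta .
\]
So $u\leq80e^{-0.77\beta}$, which is a contradiction for large $\beta$.
\end{proof}

\subsection{Cuts and holes}\label{sec:cuts}
Let $H=N+W+R$ be in normal form with parameters $(r,\theta\rho^{-4},\eta)$. Let $b\geq4$ and $M\geq1$ be integers and put $\ell=(M+2)b$. The \emph{grid} is the union of the horizontal and vertical lines through $b\Z^2$, and its closed squares are called \emph{tiles}. The closed squares of the lattice $\ell\Z^2$ are called \emph{cells}. The \emph{core} $\hat c$ of a cell $c$ is the union of its $M\times M$ central tiles. We assume
\begin{equation}\label{eq:P1}
\ell\geq\max\{2r+7,\;160\kappa^{-1}\log\rho\}.
\end{equation}

Each cell will carry a variable that switches off the terms near its part of the grid. For a term $T$ of $W+R$, let $\Cc(T)$ be the set of cells $c$ such that
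\begin{enumerate}[{\rm a)}]
\item $D_T^{+2}$ meets the part of the grid lying in $c$, and
\item $c\not\subset D_T^{+2}$, or $c$ meets the horizontal axis.
\end{enumerate}
For the terms of $W$ we have $\#\Cc(T)\leq4$. Condition b) keeps $\Cc(T)$ small for the long terms of $R$. Indeed, a cell of $\Cc(R_{x,m})$ meets one of five segments of length $4m+4\leq8m$, so $\#\Cc(R_{x,m})\leq20+80m/\ell$. By \eqref{eq:P1},
\[
\rho^{\#\Cc(R_{x,m})}\|R_{x,m}\|\leq\rho^{100}\eta\,e^{-\kappa(m-r)/2}.
\]
Hence there is $C_1$, depending only on $\kappa$, such that for every square $\Lambda$ of side $d\geq r$,
\begin{equation}\label{eq:Rsum}
\sum_{T\text{ in }R\colon\ D_T^{+2}\cap\Lambda\neq\emptyset}\rho^{\#\Cc(T)}\|T\|\;\leq\;C_1d^2\eta .
\end{equation}
We require two more conditions,
\begin{equation}\label{eq:P2}
4C_1\ell^2\eta\leq1/\beta,\qquad q^2e^{-M^2p/\Xi}\leq1/(10\rho),
\end{equation}
where
\[
p=e^{-1}\min\{1,(b-1)^2e^{-\beta(1+\theta)}\},\qquad\Xi=e\,\big(1+qe^{-\beta(1-\theta)}\big)^{2b^2}.
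\]

\medskip
\noindent\emph{Choice of the parameters.} Fix $\lambda$ and $\varepsilon_1$ from Theorem~\ref{thm:nf} with $\vartheta=\theta\rho^{-4}$.

For large $\beta$, let $k$ be the least index with $\eta_k\leq e^{-4\beta}$, and take
\[
H=\gamma_k(N+\Phi),\quad r=r_k,\quad\eta=\eta_k,\quad b=\lceil e^{0.45\beta}\rceil,\quad M=\lceil e^{0.07\beta}\rceil .
\]
Here $k=O(\log\beta)$, so $\log r=O(\log^2\beta)$. For large $\beta$ we thus have $r\leq e^{\beta/100}$, $\ell\leq8e^{0.52\beta}$, $p\geq e^{-0.11\beta}$ and $\Xi\leq3$, and \eqref{eq:P1} and \eqref{eq:P2} hold. We fix $\beta_0$, depending only on $q$ and $\kappa$, such that every inequality asserted for large $\beta$ in this section holds for $\beta>\beta_0$.

For $0<\beta\leq\beta_0$, take $H=N+\Phi$, with $W=0$, $r=1$, $\eta=\varepsilon_*$ and $b=4$. Since $p\geq e^{-1-2\beta_0}$ and $\Xi\leq e(1+q)^{32}$, a single $M$ gives \eqref{eq:P1} and the second part of \eqref{eq:P2} for all these $\beta$. Finally, choose $\varepsilon_*\leq\varepsilon_1$ with $4C_1\ell^2\varepsilon_*\leq1/\beta_0$. This $\varepsilon_*$ depends only on $q$ and $\kappa$. From now on, $\Phi$ has strength at most $\varepsilon_*$.

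\medskip

Let $z=(z_c)$ be complex numbers indexed by the cells, with $|z_c|\leq\rho$ and with $z_c=1$ outside a finite set $\Ss$. Define
\[
z^T=\prod_{c\in\Cc(T)}z_c,\qquad h(z)=\sum_T(z^T-1)\,T,\qquad H(z)=H+h(z),
\]
where $T$ runs over the terms of $W+R$. By \eqref{eq:Rsum}, the series converges in norm, uniformly in $(z_c)_{c\in\Ss}$.

\begin{proposition}\label{prop:cost}
Every KMS state $\sigma$ of $H$ satisfies $\|\sigma^{h(z)}\|\leq e^{\#\Ss}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:araki}, it suffices to show that for each cell $c$, each $t\in[0,1]$ and each KMS state $\sigma_t$ of $H+t\re h(z)$,
\[
\sum_{T\colon c\in\Cc(T)}2\rho^{\#\Cc(T)}|\sigma_t(T)|\leq1/\beta .
\]
The terms of $R$ contribute at most $1/(2\beta)$, by \eqref{eq:Rsum} and \eqref{eq:P2}. This settles the case $\beta\leq\beta_0$.

Let $\beta>\beta_0$. In $H+t\re h(z)$, each term $T$ has a real coefficient of modulus at most $\rho^{\#\Cc(T)}$. Since $\vartheta=\theta\rho^{-4}$ and $C_1e^\beta\eta\leq e^{-2\beta}$, Proposition~\ref{prop:density} applies to $\sigma_t$. The squares of the relevant terms of $W$ lie within distance $2r+4$ of the grid in $c$. That region contains $O(M\ell r)=O(e^{0.6\beta})$ sites. By \eqref{eq:rel}, these terms contribute $O(e^{0.6\beta}e^{-0.7\beta})$, which is at most $1/(2\beta)$ for large $\beta$.
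\end{proof}

For a tile $s$, let $N_s$ be the sum of the $n_w$ over the sites in its interior, and let $\Phi_s$ be the sum of the terms $T$ for which $D_T^{+2}$ lies in its interior. These terms have $z^T=1$. By \eqref{eq:rel}, \eqref{eq:Rsum} and \eqref{eq:P2},
\begin{equation}\label{eq:tile}
\pm\Phi_s\leq\theta N_s+1/\beta .
\end{equation}
For a cell $c$, let $F_c$ be the set of edges in $\hat c$. Let $H_c$ be the sum of the $\Phi_s$ with $s\subset\hat c$ and of the $n_w$ that involve an edge of $F_c$. We write $\tr_F$ for the normalized partial trace over a finite set of edges $F$. The next proposition says that tracing out a core has almost the same effect as deleting it. Its proof is given at the end of the section.

\begin{proposition}\label{prop:hole}
A positive multiple $Z_c\in\A_{\hat c^{+1}}$ of $\tr_{F_c}(e^{-\beta H_c})$ satisfies
\[
\|Z_c-\one\|\leq q^2e^{-M^2p/\Xi}\leq1/(10\rho).
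\]
\end{proposition}

The $Z_c$ are thus invertible, and they have disjoint supports. Inserting $Z_c^{-1}$ creates an exact hole, from which the lattice can be slit open. Two cells are called \emph{adjacent} if they share a side.

\begin{proposition}\label{prop:cut}
Let $\Oo$ be a finite connected set of cells whose union contains $B(0,a+1)$. Let $z$ take values in $\{0,1\}$, with $z_c=0$ for all cells outside $\Oo$ adjacent to $\Oo$. Assume that all cells with $z_c=0$ lie in $B(0,d-1)$, and put $J=\prod_{z_c=0}Z_c^{-1}$. Then there is a linear functional $\varphi_{\rm in}$ such that every KMS state $\varphi$ of $H(z)$ satisfies
\[
\varphi(XYJ)=\varphi_{\rm in}(X)\,\varphi_{\rm out}(Y)
\]
for all $X\in\A_{B(0,a)}$ and all local $Y$ supported outside $B(0,d)$. The functional $\varphi_{\rm out}$ may depend on $\varphi$, but $\varphi_{\rm in}$ does not.
\end{proposition}

\begin{proof}
Fill the holes of the union of $\Oo$, and let $\Gamma$ be the boundary of the resulting region. It is a connected union of sides of cells with $z_c=0$, and it meets the horizontal axis. Fix one of these cells $c$, and join its core to $\Gamma$ by a segment $\Gamma'$ of the grid in $c$.

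Let $T$ be a term with $z^T\neq0$. If $D_T^{+2}$ meets one of the sides forming $\Gamma$, then by a) and b) it contains the corresponding cell, and that cell misses the axis. By connectedness this then holds for all sides of $\Gamma$, which is impossible. So $D_T^{+2}$ misses $\Gamma$. In particular it does not contain $c$, and hence it misses the grid in $c$. Therefore $T$ either occurs in $H_c$, or has distance greater than $2$ from $\hat c\cup\Gamma\cup\Gamma'$.

Let $F$ consist of $F_c$ and all edges with an endpoint on $\Gamma\cup\Gamma'$. The terms of $H(z)$ that involve $F$ add up to $H_c+N'$, where $N'$ is a sum of further projections $n_w$. By the previous paragraph, $H_c$ and $N'$ commute with each other and with all remaining terms. Hence
\[
\varphi=\varphi'\big(\,\cdot\;e^{-\beta H_c}e^{-\beta N'}\big),
\]
where $\varphi'=\varphi^{-H_c-N'}$ is a multiple of a KMS state of the remaining terms. Each of these avoids $F$ and lies on one side of $\Gamma$. So $\varphi'$ is the product of the trace on $F$, the Gibbs state of the terms inside $\Gamma$, and a functional on the edges outside.

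We claim that $\tr_F(Z_c^{-1}e^{-\beta H_c}e^{-\beta N'})$ is a scalar. Tracing over $F_c$ leaves a multiple of $e^{-\beta N'}$. Order $F\setminus F_c$ so that each edge shares both a vertex and a face with an earlier edge or an edge of $F_c$. This is possible because $\Gamma\cup\Gamma'$ is connected and meets $\hat c$. Trace out the edges in this order. Inductively, the factors $e^{-\beta n_w}$ involving earlier edges have been replaced by scalars. At most one vertex $v$ and one face $f$ therefore still involve the current edge $e$. For a function $\phi$ of the holonomy $x_f$, the operator $\tr_e(A_v^t\phi(x_f))$ vanishes if $t\neq1$ and is the mean of $\phi$ if $t=1$. So these factors are replaced by a scalar as well, which proves the claim.

Finally, $X$, $Y$ and the factors of $J$ other than $Z_c^{-1}$ all avoid $F$, and each lies on one side of $\Gamma$. Take for $\varphi_{\rm in}(X)$ the expectation, in the inner Gibbs state, of $X$ times the inner factors of $J$.
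\end{proof}

\subsection{Uniqueness of the KMS state}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $\kappa>0$. There is $\varepsilon_*>0$, depending only on $|G|$ and $\kappa$, such that for every perturbation $\Phi$ of rate $\kappa$ and strength at most $\varepsilon_*$, and every $\beta\in[0,\infty)$, the dynamics of $N+\Phi$ has exactly one KMS state $\SM^\Phi_\beta$. Moreover,
\[
\big|\SM^\Phi_\beta(XY)-\SM^\Phi_\beta(X)\,\SM^\Phi_\beta(Y)\big|\leq C_a\|X\|\|Y\|\,e^{-d/\xi},\qquad\xi=Ce^{0.52\beta},
\]
for $X\in\A_{B(x,a)}$ and local $Y$ supported outside $B(x,d)$. Here $C$ depends only on $|G|$ and $\kappa$, and $C_a$ depends only on $a$.
\end{theorem}

\begin{proof}
The case $\beta=0$ is clear. Let $\beta>0$, and take $\varepsilon_*$ and $H$ from Section~\ref{sec:cuts}. Let $\sigma_1,\sigma_2$ be KMS states of $H$. Fix $n\geq1$, $X\in\A_{B(0,a)}$, and a local $Y$ supported outside $B(0,a+(n+2)\ell)$, with $\|X\|=\|Y\|=1$. Define
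\begin{gather*}
J_c(z_c)=\one+(1-z_c)\big(Z_c^{-1}\otimes Z_c^{-1}-\one\big),\\
\Psi(z)=\big(\sigma_1^{h(z)}\otimes\sigma_2^{h(z)}\big)\Big((XY\otimes\one-Y\otimes X)\prod_cJ_c(z_c)\Big).
\end{gather*}
When all $z_c=1$, this gives
\[
\Psi(1)=\sigma_1(XY)-\sigma_2(X)\sigma_1(Y).
\]
For each finite $\Ss$, the function $\Psi$ is holomorphic in $(z_c)_{c\in\Ss}$ on the polydisk of radius $\rho$ and continuous on its closure. Proposition~\ref{prop:hole} gives $\|J_c(z_c)\|\leq2$ there. By Proposition~\ref{prop:cost},
\begin{equation}\label{eq:Psi}
|\Psi(z)|\leq2\,(2e^2)^{\#\Ss}\leq2\cdot16^{\#\Ss}.
\end{equation}
If $z$ is as in Proposition~\ref{prop:cut} with $d=a+(n+2)\ell$, and $\varphi_i=\sigma_i^{h(z)}$, then
\begin{equation}\label{eq:zero}
\Psi(z)=\varphi_1(XYJ)\varphi_2(J)-\varphi_1(YJ)\varphi_2(XJ)=0 ,
\end{equation}
because $\varphi_1$ and $\varphi_2$ have the same inner factor.

We now expand $\Psi(1)$ along a binary tree. Let $\Delta_c$ denote evaluation at $z_c=1$ minus evaluation at $z_c=0$. Initially, $\Oo$ consists of the $n_0$ cells that meet $B(0,a+1)$. At each step, pick a cell $c\notin\Oo$ that is adjacent to $\Oo$ and has not been picked before. The current term, in which $z_c=1$, is the sum of two terms. In the first we set $z_c=0$. In the second we apply $\Delta_c$ and add $c$ to $\Oo$. Stop when $n$ cells have been added or when no cell can be picked.

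Along any branch, at most $4(n_0+n)$ cells are picked, and they all lie in $B(0,a+1+(n+1)\ell)$. So there are at most $2^{4(n_0+n)}$ leaves. A leaf at which no cell can be picked is a signed sum of values \eqref{eq:zero}, and it vanishes. Every other leaf contains $n$ operators $\Delta_c$ in distinct variables. In each of them we use Cauchy's formula
\[
\phi(1)-\phi(0)=\frac1{2\pi\ii}\oint_{|\zeta|=\rho}\frac{\phi(\zeta)}{\zeta(\zeta-1)}\,{\rm d}\zeta ,
\]
which gains a factor $1/(\rho-1)=2^{-21}$. With \eqref{eq:Psi}, we obtain
\begin{equation}\label{eq:final}
|\sigma_1(XY)-\sigma_2(X)\sigma_1(Y)|\;\leq\;2\cdot32^{4(n_0+n)}2^{-21n}\;=\;2^{20n_0+1}\,2^{-n}.
\end{equation}

Taking $Y=\one$ and $n\to\infty$ gives $\sigma_1=\sigma_2$. Since $H$ is conjugate to $N+\Phi$, the latter has exactly one KMS state. The conjugating automorphism has range $r\leq\ell$, we have $n_0\leq(2(a+1)/\ell+2)^2$ and $\ell=O(e^{0.52\beta})$, and the choice of origin was arbitrary. Hence \eqref{eq:final} also gives the clustering bound.
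\end{proof}

\begin{remark}
Some bound on the strength is necessary, because a large finite-range perturbation can cancel $N$ and replace it by a ferromagnet. Uniqueness also cannot extend to $\beta=\infty$, where it fails already for $\Phi=0$ \cite{CNN}. The next proposition shows that cooling nevertheless selects a single ground state. \hfill$\blacktriangleleft$
\end{remark}

\begin{proposition}\label{prop:limit}
In the setting of Theorem~\ref{thm:main}, the weak$^*$ limit $\SM^\Phi_\infty=\lim_k\SM_0\circ\gamma_k$ exists and is a ground state of $N+\Phi$. It equals $\SM_0$ if $\Phi=0$. For $X\in\A_{B(x,a)}$,
\[
|\SM^\Phi_\beta(X)-\SM^\Phi_\infty(X)|\leq C(a,|G|,\kappa)\,\|X\|\,e^{-\beta/3}.
\]
\end{proposition}

\begin{proof}
Let $\|X\|=1$. By \eqref{eq:cauchy}, the limit exists and differs from $\SM_0(\gamma_k(X))$ by $O(a^2\eta_k^{1/2})$. We may assume $\beta>\beta_0$. With $k$ as in Section~\ref{sec:cuts}, we have $\eta_k^{1/2}\leq e^{-2\beta}$ and $\SM_\beta^\Phi=\sigma\circ\gamma_k$, where $\sigma$ is the KMS state of $H$. Put $P=P_{B(x,a+r_k+1)}$. Corollary~\ref{cor:ltqo}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:density} give
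\[
|\sigma(\gamma_k(X))-\SM_0(\gamma_k(X))|\leq3\,\sigma(\one-P)^{1/2}=O\big((a+r_k)e^{-0.35\beta}\big).
\]
Since $r_k\leq e^{\beta/100}$, the estimate follows. Dividing \eqref{eq:eeb} by $\beta$ and letting $\beta\to\infty$ gives $\SM_\infty^\Phi(K^*[N+\Phi,K])\geq0$ for all local $K$, which is the ground state condition.
\end{proof}

It remains to prove that a core acts as a hole.

\begin{proof}[Proof of Proposition~\ref{prop:hole}]
Write $\langle\phi\rangle$ for the mean of a function on $G$. We start with an elementary observation. Consider finitely many lattice squares with disjoint interiors, and a set of edges, each common to the boundaries of two squares, through which the squares are all connected. Let $\mathbb E$ be the uniform average over the labels of these edges, the other labels being fixed. If $x_j$ is the holonomy around the $j$-th square and the $\phi_j\geq0$ are class functions, then
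\begin{equation}\label{eq:avg}
\begin{aligned}
\mathbb E\prod_j\phi_j(x_j)&=\prod_j\langle\phi_j\rangle&&\text{if some $\phi_j$ is constant},\\
\mathbb E\prod_j\phi_j(x_j)&\leq q\prod_j\langle\phi_j\rangle&&\text{in general}.
\end{aligned}
\end{equation}
For the first line, root a spanning tree of the dual graph at the constant function and average over its edges from the root outwards. Each step replaces one function by its mean. The second line follows from $\max\phi_1\leq q\langle\phi_1\rangle$.

\medskip
\noindent\emph{A single tile.} The operator $H_s=N_s+\Phi_s$ is diagonal in the labels $g$ of $\partial s$. Let $H_s(g)$ be the corresponding operator on the interior edges. Since $H_s$ commutes with the gauge transformations at the vertices of $\partial s$,
\[
\chi_s(x_s):=\Tr e^{-\beta H_s(g)}
\]
is a class function of the holonomy $x_s$ of $g$. If a gauge transformation $t=(t_v)_{v\in\partial s}$ fixes $g$, its action $U_s(t)$ on the interior edges commutes with $H_s(g)$. Put $\chi_s(g,t)=\Tr(e^{-\beta H_s(g)}U_s(t))$. We claim that
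\begin{equation}\label{eq:chi}
q\langle\chi_s\rangle\leq\Xi,\qquad\chi_s\geq p,\qquad|\chi_s(g,t)|\leq\chi_s(x_s)-p\,\delta_{x_s,1}\quad\text{if }t\not\equiv1 .
\end{equation}

By \eqref{eq:tile}, $H_s\geq(1-\theta)N_s-1/\beta$. In the coordinates $(h_v,x_f)$ of Proposition~\ref{prop:moves}, the trace of $e^{-\beta(1-\theta)N_s}$ over all edges of $s$ equals
\[
q^{4b-1}\big(1+(q-1)e^{-\beta(1-\theta)}\big)^{b^2+(b-1)^2}.
\]
Each value of $x_s$ comes from $q^{4b-1}$ labelings $g$. This proves the first bound.

For the other two we use Peierls' inequality, $\Tr e^{-\beta K}\geq\sum e^{-\beta\langle\psi_j,K\psi_j\rangle}$ for orthonormal $\psi_j$. By \eqref{eq:tile}, a vector with $N_s=0$ contributes at least $e^{-1}$, and a vector with $N_s=1$ contributes at least $e^{-1-\beta(1+\theta)}$.

Let $x_s\neq1$. For each face $f$ of $s$, \eqref{eq:avg} shows that $g$ extends to a labeling with trivial holonomy around all faces except $f$. The holonomy around $f$ is then non-trivial. Averaging over the interior gauge transformations gives a vector with $N_s=n_f=1$. These $b^2$ vectors are orthogonal, so $\chi_s(x_s)\geq p$. The third bound is immediate in this case.

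Let $x_s=1$. After a gauge transformation, we may assume $g\equiv1$. Then $t$ is constant, and we denote its value by $t\neq1$ as well. The flat extensions of $g$ are $g_{vv'}=h_v^{-1}h_{v'}$, with $h=1$ on $\partial s$ and arbitrary at the interior vertices. On them, $U_s(t)$ acts by $h_v\mapsto th_v$ at all interior vertices. The constant function of $h$ has $N_s=0$ and is fixed by $U_s(t)$. In particular, $\chi_s(1)\geq p$. Left translation by $t$ on $\ell^2(G)$ has among its eigenvalues all roots of unity of order dividing that of $t$. So it has an eigenvector $\psi$ whose eigenvalue $\zeta$ satisfies $|1+\zeta|\leq1$. The $(b-1)^2$ functions $\psi(h_v)$ are orthogonal, have $N_s=1$, and are eigenvectors of $U_s(t)$ for $\zeta$. Thus the trace of $e^{-\beta H_s(g)}$ is at least $p$ on each of the eigenspaces of $U_s(t)$ for $1$ and $\zeta$. It follows that
\[
|\chi_s(g,t)|\leq\chi_s(1)-2p+p\,|1+\zeta|\leq\chi_s(1)-p ,
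\]
and \eqref{eq:chi} is proved.

\medskip
\noindent\emph{The core.} The operator $H_c$ is a sum of commuting parts. These are the $H_s$ for $s\subset\hat c$, the $n_v$ for the grid vertices in $\hat c$, and the $n_f$ for the outer faces sharing an edge with $\hat c$. Write
\[
e^{-\beta n_f}=\phi(x_f),\qquad\prod_ve^{-\beta n_v}=\sum_t\mu(t)A^t ,
\]
where $A^t$ is the gauge transformation by $t=(t_v)$ at the grid vertices, and
\[
0\leq\mu(t)=\prod_v\Big(e^{-\beta}\delta_{t_v,1}+\frac{1-e^{-\beta}}q\Big)\leq\mu(1).
\]
Now let $g$ denote the labels of the grid edges in $\hat c$, and $\mathbb E$ the average over them. In the trace over these edges, only the $t$ that fix $g$ survive. Up to a positive factor, $\tr_{F_c}(e^{-\beta H_c})$ is therefore
\[
Z_c=\mathbb E\sum_{t\text{ fixes }g}\frac{\mu(t)}{\mu(1)}\prod_s\frac{\chi_s(g,t)}{\langle\chi_s\rangle}\prod_f\frac{\phi(x_f)}{\langle\phi\rangle}\;A^t_{\rm out}.
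\]
Here the $\phi(x_f)$ are diagonal operators on the edges outside $F_c$, and $A^t_{\rm out}$ is the permutation matrix by which $t$ acts on those edges. We apply \eqref{eq:avg} to the tiles and outer faces.

The part of $Z_c$ with $t\equiv1$ is diagonal. Write $\chi_s=p+(\chi_s-p)$ and expand the product over $s$. By \eqref{eq:avg}, the average of each term containing a factor $p$ is the product of the means. The one remaining term, and its product of means, both lie between $0$ and $q\prod_s(1-p/\langle\chi_s\rangle)$. So this part differs from $\one$ by at most $qe^{-M^2p/\Xi}$ in norm.

The rest of $Z_c$ is self-adjoint, so its norm is at most its largest absolute row sum. The grid in $\hat c$ is connected. Hence at most $q-1$ transformations $t\not\equiv1$ fix a given $g$, and each of them is non-trivial at every vertex. By \eqref{eq:chi} and \eqref{eq:avg}, each absolute row sum is at most
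\[
(q-1)\,q\prod_s\Big(1-\frac{p}{q\langle\chi_s\rangle}\Big)\leq(q-1)\,q\,e^{-M^2p/\Xi}.
\]
Adding the two estimates completes the proof.
\end{proof}

\end{document}
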